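\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\bb}{\mathbf b}
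\newcommand{\ts}{\otimes}
\newcommand{\cop}{\Delta}
\newcommand{\acts}{\triangleright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The largest Hopf algebra of polynomially bounded functions on $\kappa$-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durhuus and Sitarz realized the Hopf algebra structure of two-dimensional $\kappa$-Minkowski space, for two particular star products, on a class of polynomially bounded functions with compact energy spectrum. We determine the largest extension of this realization, in every dimension. It consists of the functions, entire in time, whose spatial derivatives of order $r$ are polynomially bounded on horizontal strips, with exponents independent of the strip and with a time exponent $N_r$ such that $r-N_r\to\infty$. No support condition is needed. We characterize the star products of the Durhuus--Sitarz family for which this space is a Hopf algebra, and show that its part with compact energy spectrum is a Hopf algebra for all of them. This part is also the largest realization inside the multiplier algebra, which is not itself a Hopf algebra. The action of the $\kappa$-Poincar\'e algebra extends to the whole space.
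\end{abstract}

\section{Introduction}

In dimension $d=n+1\geq2$, the $\kappa$-Minkowski space $M_\kappa$ of \cite{MR} is the Hopf star algebra generated by self-adjoint primitive elements $t,x_1,\dots,x_n$ with
\begin{equation}\label{mink}
[t,x_j]=\tfrac i\kappa\,x_j\,,\qquad [x_i,x_j]=0\,.
\end{equation}
We rescale so that $\kappa=1$. A star product realization represents $t$ and $x_j$ by the coordinates $\alpha$ and $\beta_j$ of $\R\times\R^n$, and extends the operations of $M_\kappa$ from polynomials to a larger class of functions. This paper determines how large the class can be.

The commutative limit is a useful guide. The multipliers of the Schwartz space form the algebra $\CO_M(\R^d)$ of smooth functions all of whose derivatives are polynomially bounded. This is a Hopf algebra with $\cop f(x,y)=f(x+y)$, provided its tensor square is understood as $\CO_M(\R^{2d})$. For the Moyal product the multiplier algebra is again the natural domain \cite{GV}. One might therefore expect the multiplier algebra of $\kappa$-Minkowski space to be a Hopf algebra.

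For $d=2$, Durhuus and Sitarz \cite{DS} defined star products $*_\varphi$, labelled by a smooth positive function $\varphi$, on the space $\CB$ of Schwartz functions with compact $\alpha$-support, that is, whose Fourier transform is compactly supported in the variable dual to $\alpha$. For $\varphi=1$ and $\varphi(a)=e^{-a}$ they extended the product to the space $\CC$ of smooth functions with compact $\alpha$-support such that
\begin{equation}\label{oldbound}
|\partial_\alpha^l\partial_\beta^\mu f(\alpha,\beta)|\leq c_{l,\mu}\,\la\alpha\ra^{N_l}\la\beta\ra^{M_{l,\mu}}\,,
\end{equation}
where $\la x\ra=(1+|x|^2)^{1/2}$ and $N_l$ does not depend on $\mu$. Their main theorem states that $\CC$ is a Hopf star algebra, the role of its $k$-th tensor power being played by the analogous space of functions on $\R^{dk}$. We use the term in the same sense. They also showed that $\CC$ consists of multipliers of $\CB$ and carries an action of the $\kappa$-Poincar\'e algebra. The product has since been treated in higher dimensions \cite{Mat,PV,PW}, but to our knowledge $\CC$ has remained the algebra of reference for polynomially bounded functions, see \cite{PW,HMW}. For general Lie algebras there are Hopf algebras of compactly supported distributions on the group \cite{BP} and completions for the Gutt product \cite{ESW}. These correspond to functions that are entire in all variables, so they do not contain $\CB$.

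We replace $\CC$ by the space $\CH$ of smooth functions, entire in $\alpha$, such that
\begin{equation}\label{newbound}
|\partial_\beta^\mu f(\alpha+i\gamma,\beta)|\leq c_r(\gamma)\,\la\alpha\ra^{N_r}\la\beta\ra^{M_r}\quad(|\mu|\leq r)\,,\qquad r-N_r\to\infty\,,
\end{equation}
with $c_r$ locally bounded. Its subspace of functions with compact $\alpha$-support is denoted by $\CH^c$. The following holds for every $d\geq2$.
\begin{itemize}
\item[a)] $\CH^c$ is a Hopf star algebra for every $*_\varphi$. So is $\CH$, if and only if each derivative of $\varphi$ and $1/\varphi$ grows at most exponentially (Theorem~\ref{hopf} and Corollary~\ref{functions}).
\item[b)] Condition \eqref{newbound} is optimal. For these $\varphi$, every realization by polynomially bounded functions which contains $\alpha$, $e^{i\alpha}$ and $e^{i\beta_1}$ lies in $\CH$. No differentiability, analyticity or topology is assumed (Theorem~\ref{max} and Corollary~\ref{functions}).
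\item[c)] For $\varphi=1$, $\CH^c$ is the largest such realization in the multiplier algebra $M(\CB)$, and $\CC\subsetneq\CH^c\subsetneq M(\CB)$. Thus the expectation above is false (Theorem~\ref{mult}).
\item[d)] $\CH$ is an involutive module algebra over the $\kappa$-Poincar\'e algebra (Theorem~\ref{module}).
\end{itemize}

Section~\ref{sec:2} introduces the function spaces and proves one estimate from which all the operations are obtained. The Hopf algebra structure and its maximality are the subject of Section~\ref{sec:3}, and the $\kappa$-Poincar\'e action that of Section~\ref{sec:4}. Section~\ref{sec:5} discusses the scope of the results, and an approximation lemma is proved in the appendix.

\section{Function spaces and star products}\label{sec:2}

\subsection{The group and its parametrizations}

For $\xi=(a,b)\in\R^p\times\R^q$ let $e_\xi(\alpha,\beta)=e^{i(a\cdot\alpha+b\cdot\beta)}$. Finite linear combinations of these plane waves are called trigonometric polynomials. The Fourier transform is normalized by $\hat e_\xi=\delta_\xi$. The \emph{$\alpha$-support} $K_f$ is the closure of the projection of $\supp\hat f$ to $\R^p$. If a smooth map $\Phi$ is proper on the support of a distribution $u$, the push-forward is defined by $\la\Phi_*u,\phi\ra=\la u,\phi\circ\Phi\ra$.

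The group associated with \eqref{mink} is $G=\R\times\R^n$, with
\begin{equation}\label{group}
(a,b)(a',b')=(a+a',b+e^{-a}b')\,,\qquad(a,b)^{-1}=(-a,-e^ab)\,.
\end{equation}
We identify its abelian subgroup $V=\{0\}\times\R^n$ with $\R^n$. For smooth positive $\varphi$, let $G_\varphi$ be $\R\times\R^n$ with the group law for which
$$
\Theta_\varphi:G_\varphi\to G\,,\qquad\Theta_\varphi(a,b)=(a,\varphi(a)b)\,,
$$
is an isomorphism. The product $*_\varphi$ of \cite{DS} is the Fourier transform of convolution on $G_\varphi$, so that $e_g*_\varphi e_{g'}=e_{gg'}$.

\begin{definition}
A smooth function on $\R^p$ is \emph{moderate} if it and each of its derivatives is $O(e^{c|a|})$, where $c$ may depend on the derivative. We call $\varphi$ \emph{regular} if $\varphi$ and $1/\varphi$ are moderate. A map $\R^p\times\R^q\to\R^{p'}\times\R^{q'}$ is \emph{admissible} if it has the form
\begin{equation}\label{adm}
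\Phi(a,b)=(Aa,B(a)b)\,,
\end{equation}
with a constant matrix $A$ and a matrix $B$ of moderate functions.
\end{definition}

Compositions and Cartesian products of admissible maps are admissible. For regular $\varphi$ the maps $\Theta_\varphi^{\pm1}$, and hence the group operations of $G_\varphi$, are admissible. The functions $e^{-sa}$, $s\in\R$, are regular, and so is $(1-e^{-a})/a$, which gives the product of \cite{DP}.

\subsection{The spaces $\CH(p,q)$}

\begin{definition}
A \emph{type} is a pair $\tau=(N,M)$ of nondecreasing sequences of nonnegative numbers with
\begin{equation}\label{gap}
r-N_r\to\infty\qquad(r\to\infty)\,.
\end{equation}
Let $\CH^\tau$ be the Fr\'echet space of smooth functions on $\mathbb C^p\times\R^q$, holomorphic in the first variable, for which the norms
$$
\|f\|^\tau_{r,R}=\max_{|\mu|\leq r}\ \sup_{|\gamma|\leq R}\ \sup_{\alpha\in\R^p,\,\beta\in\R^q}
\frac{|\partial_\beta^\mu f(\alpha+i\gamma,\beta)|}{\la\alpha\ra^{N_r}\la\beta\ra^{M_r}}\,,\qquad r,R\in\mathbb N_0\,,
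$$
are finite. We set $\CH(p,q)=\bigcup_\tau\CH^\tau$, $\CH_k=\CH(k,nk)$ and $\CH=\CH_1$. A superscript $c$ indicates the subspace of functions with compact $\alpha$-support.
\end{definition}

Functions are identified with their restrictions to real $\alpha$. By Cauchy's estimates $\CH(p,q)\subseteq\CO_M$. The maximum of two types is a type, and so is $\tau+1=(N+1,M+1)$. A sequence \emph{converges} in $\CH(p,q)$ if it converges in some $\CH^\tau$. A linear or antilinear map is \emph{continuous} if it maps each $\CH^\tau$ continuously into some $\CH^{\tau'}$. Derivatives, multiplication by polynomials and complex translations in $\alpha$ are continuous.

The tensor product is continuous from $\CH^\tau\times\CH^{\tau'}$ to the space with exponents $M''=M+M'$ and $N''_r=\max_{i+j=r}(N_i+N'_j)$. These form a type, because $i-N_i$ and $j-N'_j$ are bounded below and one of $i,j$ is at least $r/2$.

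\begin{example}\label{ex}
If $K_f$ is compact, then $f(\cdot+i\gamma,\beta)$ is the convolution of $f(\cdot,\beta)$ with a Schwartz function depending continuously on $\gamma$. The bounds therefore need only be checked for $\gamma=0$. In particular $\CC\subseteq\CH^c$, where $\CC$ is defined by \eqref{oldbound} in any dimension.

This inclusion is strict. Take $\theta\geq0$ on $\R$ with $\theta(0)=1$ and $\hat\theta\in C_c^\infty$, and put
$$
f(\alpha,\beta)=\sum_{j\geq1}\theta(\alpha-4^j)\,e^{i2^j\beta_1}\,.
$$
Since $4^j\leq2\la\alpha\ra\la\alpha-4^j\ra$, we have $|\partial_{\beta_1}^rf|\leq C_r\la\alpha\ra^{r/2}$. On the other hand $|\partial^r_{\beta_1}f(4^j,0)|\geq(4^j)^{r/2}$. Hence $f\in\CH^c\setminus\CC$. The Hermite functions on $\R^d$ belong to $\CH\setminus\CH^c$.
\end{example}

The next lemma is proved in the appendix.

\begin{lemma}\label{approx}
\begin{itemize}
\item[a)] If a bounded sequence in $\CH^\tau$ converges pointwise on $\mathbb C^p\times\R^q$, then its limit lies in $\CH^\tau$ and it converges in $\CH^{\tau+1}$.
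\item[b)] Every $f\in\CH^\tau$ is a limit in $\CH^{\tau+1}$ of trigonometric polynomials. Their frequencies can be taken within any prescribed positive distance of $\supp\hat f$.
\item[c)] If $f\in\CH^\tau$ and $\zeta\in C_c^\infty$ equals $1$ near $0$, then the functions with Fourier transforms $\zeta(\cdot/j)\hat f$ converge to $f$ in $\CH^{\tau+1}$.
\end{itemize}
\end{lemma}

Thus identities between continuous maps can be checked on plane waves. By a), the difference quotients of $\xi\mapsto e_\xi$ converge in $\CH(p,q)$, so continuous maps commute with differentiation in $\xi$.

\subsection{Push-forward by admissible maps}

\begin{prop}\label{push}
Let $\Phi$ be admissible.
\begin{itemize}
\item[a)] There is a unique continuous linear map $\Phi_*:\CH(p,q)\to\CH(p',q')$ with $\Phi_*e_\xi=e_{\Phi(\xi)}$. It increases the exponents $N_r$ by at most $p+1$. For admissible $\Psi$,
\begin{equation}\label{functor}
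(\Phi\circ\Psi)_*=\Phi_*\Psi_*\,,\qquad(\Phi\times\Psi)_*(f\ts g)=\Phi_*f\ts\Psi_*g\,.
\end{equation}
\item[b)] If $\Phi$ is proper on $\supp\hat f$, then $\widehat{\Phi_*f}=\Phi_*\hat f$.
\item[c)] If $K_f$ is compact and $\chi\in C_c^\infty(\R^p)$ equals $1$ near $K_f$, then $K_{\Phi_*f}\subseteq AK_f$ and
\begin{equation}\label{formula}
\Phi_*f(\alpha,\beta)=\frac1{(2\pi)^p}\int ds\int da\;\chi(a)\,e^{-ia\cdot s}f(A^t\alpha+s,B(a)^t\beta)\,.
\end{equation}
On $\CH^c(p,q)$ this formula defines $\Phi_*$ for every smooth $B$, and \eqref{functor} and b) remain valid.
\end{itemize}
\end{prop}

\begin{proof}
a) Fix a type $\tau$ and $r,R\in\mathbb N_0$. By \eqref{gap} there is an integer $l=l(r)$ with
\begin{equation}\label{choice}
l-N_{r+l}\geq p+1\,.
\end{equation}
For $T>0$ set
$$
W(a)=\prod_{i=1}^p\cosh(Ta_i)\,,\qquad f_W(\alpha,\beta)=2^{-p}\sum_{\epsilon\in\{\pm1\}^p}f(\alpha+iT\epsilon,\beta)\,.
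$$
Then $(e_{(a,b)})_W=W(a)e_{(a,b)}$, and $1/W$ and all its derivatives are $O(e^{-T|a|})$. For $f\in\CH^\tau$, $|\mu|\leq r$, $|\gamma|\leq R$ and $(\alpha,\beta)\in\R^{p'}\times\R^{q'}$ consider
$$
F(a,s)=\partial_\beta^\mu\big[f_W(A^t(\alpha+i\gamma)+s,B(a)^t\beta)\big]\,,\qquad
I(s)=\int da\,e^{-ia\cdot s}\,\frac{F(a,s)}{W(a)}\,.
$$
By the chain rule, $\partial_a^\omega F$ is a finite sum of products of a moderate function of $a$, a monomial in $\beta$ of degree at most $|\omega|$, and a derivative of $f_W$ of order at most $r+|\omega|$ in its second argument. Hence, for $j\in\{0,l\}$ and $|\omega|\leq j$,
\begin{equation}\label{chain}
|\partial_a^\omega F(a,s)|\leq Ce^{c|a|}\la A^t\alpha+s\ra^{N_{r+j}}\la\beta\ra^{M_{r+l}+l}\,\|f\|^\tau_{r+j,R'}\,.
\end{equation}
Here $C$ and $R'$ depend on $T$. The constant $c$ does not, because the exponents of a type are independent of the strip. We fix $T>c$.

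For $|s|\leq\la\alpha\ra$ we use \eqref{chain} with $j=0$. This region has volume $C\la\alpha\ra^p$, and in it $\la A^t\alpha+s\ra\leq C\la\alpha\ra$. For $|s|>\la\alpha\ra$ we integrate by parts $l$ times in $a$ and use $j=l$. By \eqref{choice}, the resulting factor $\la s\ra^{-l}\la A^t\alpha+s\ra^{N_{r+l}}$ is at most $C\la s\ra^{-p-1}$. Altogether,
\begin{equation}\label{apriori}
\int ds\,|I(s)|\leq C\la\alpha\ra^{N_r+p}\la\beta\ra^{M_{r+l}+l}\big(\|f\|^\tau_{r,R'}+\|f\|^\tau_{r+l,R'}\big)\,.
\end{equation}

If $f=e_\xi$ with $\xi=(a_0,b_0)$, then $F(a,s)=e^{ia_0\cdot s}F(a,0)$, and Fourier inversion gives
$$
\frac1{(2\pi)^p}\int ds\,I(s)=\frac{F(a_0,0)}{W(a_0)}=\partial_\beta^\mu e_{\Phi(\xi)}(\alpha+i\gamma,\beta)\,.
$$
By linearity and \eqref{apriori}, $\Phi_*$ is continuous on trigonometric polynomials from the topology of $\CH^\tau$ to that of $\CH^{\tau'}$. Here $N'_r=N_r+p$, and $M'$ is a nondecreasing majorant of $M_{r+l(r)}+l(r)$. Applying this to $\tau+1$ and using Lemma~\ref{approx}\,b) extends $\Phi_*$ to $\CH^\tau$. The extensions agree because any two types have a common majorant. Uniqueness and \eqref{functor} follow by evaluation on plane waves.

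b) If $\hat f$ has compact support, approximate $f$ by trigonometric polynomials with frequencies in a fixed compact set and pass to the limit. For general $f$ use Lemma~\ref{approx}\,c). For a test function $\phi$, properness implies that $\la\zeta(\cdot/j)\hat f,\phi\circ\Phi\ra=\la\Phi_*\hat f,\phi\ra$ for large $j$.

c) The proof of \eqref{apriori} applies with $\chi$ and $f$ in place of $1/W$ and $f_W$. So the right-hand side of \eqref{formula} is continuous in $f$. The formula holds for $e_{(a,b)}$ when $\chi(a)=1$. Lemma~\ref{approx}\,b) now gives both \eqref{formula} and the inclusion of supports. In particular, $\Phi_*f$ depends only on the values of $B$ near $K_f$. An arbitrary smooth $B$ may therefore be replaced by $\chi B$, which is moderate. This proves the last assertion.
\end{proof}

If $B$ does not depend on some of the $a_i$, the same proof shows that the corresponding integrations in \eqref{formula} can be omitted, with $s_i=0$ and $\chi$ a function of the remaining variables.

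\section{Hopf algebra structure}\label{sec:3}

\subsection{The Hopf algebra $\CH$}

Let $m$ be the multiplication of $G_\varphi$. We define $m_*$, $\cop$, $S$ and $\varepsilon$ as the push-forwards by $m$, by $g\mapsto(g,g)$, by $g\mapsto g^{-1}$ and by the map to a point. In particular
$$
\cop f(x,y)=f(x+y)\,,\qquad\varepsilon(f)=f(0)\,.
$$
Maps such as $S\ts1$ on $\CH_2$ are the push-forwards by the corresponding maps of $G_\varphi^2$. The continuous antilinear map $f^\natural(\alpha,\beta)=\overline{f(-\bar\alpha,-\beta)}$ fixes every plane wave. It therefore commutes with all push-forwards. We set
$$
f*_\varphi g=m_*(f\ts g)\,,\qquad f^*=Sf^\natural\,.
$$
The product and involution of $\CH_k$ are defined in the same way from the group $G_\varphi^k$. For $\varphi=1$ and compact $\alpha$-supports, \eqref{formula} gives
\begin{align}
m_*F(\alpha,\beta)&=\frac1{2\pi}\int ds\int da\,\chi(a)\,e^{-ias}F(\alpha+s,\alpha,\beta,e^{-a}\beta)\,,\label{prod}\\
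f^*(\alpha,\beta)&=\frac1{2\pi}\int ds\int da\,\chi(-a)\,e^{-ias}\bar f(\alpha+s,e^{-a}\beta)\,.\nonumber
\end{align}
These are the formulas of \cite{DS}, so our operations extend those of $\CC$.

\begin{theorem}\label{hopf}
Let $d\geq2$ and let $\varphi$ be regular. Then $\CH$ is a Hopf star algebra with continuous operations. That is, the $\CH_k$ are unital involutive algebras, $\cop:\CH\to\CH_2$ and $\varepsilon$ are unital star homomorphisms, and
\begin{gather*}
m_*(m_*\ts1)=m_*(1\ts m_*)\,,\qquad(\cop\ts1)\cop=(1\ts\cop)\cop\,,\\
(\varepsilon\ts1)\cop=(1\ts\varepsilon)\cop=\Id\,,\qquad m_*(S\ts1)\cop=m_*(1\ts S)\cop=\varepsilon(\cdot)1\,.
\end{gather*}
The assignment $t\mapsto\alpha$, $x_j\mapsto\beta_j$ identifies $M_\kappa$ with the Hopf star subalgebra of polynomials. The map $(\Theta_\varphi)_*$ is an isomorphism onto the Hopf star algebra obtained for $\varphi=1$.

The same algebraic statements hold on $\CH^c$ for every smooth positive $\varphi$.
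\end{theorem}

\begin{proof}
The operations are defined by Proposition~\ref{push}. By \eqref{functor}, each identity reduces to an identity between maps of powers of $G_\varphi$. Associativity is $(gg')g''=g(g'g'')$. Both sides of coassociativity come from $g\mapsto(g,g,g)$, and both counit expressions from $g\mapsto g$. The two antipode expressions come from the constant map $g\mapsto g^{-1}g=gg^{-1}=0$, whose push-forward is $\varepsilon(\cdot)1$.

Both $\cop(f*_\varphi f')$ and $\cop f*_\varphi\cop f'$ are the push-forward of $f\ts f'$ by $(g,g')\mapsto(gg',gg')$, and the counit is treated in the same way. The function $1=e_0$ is a unit, since $f\ts1$ and $1\ts f$ are the push-forwards of $f$ by $g\mapsto(g,0)$ and $g\mapsto(0,g)$. Inversion is an involutive antiautomorphism commuting with the diagonal, and $\natural$ commutes with tensor products and push-forwards. This gives the assertions on the involution. Since $\Theta_\varphi$ is a group isomorphism, $(\Theta_\varphi)_*$ intertwines all the operations.

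By Proposition~\ref{push}\,b), the polynomials correspond to the convolution Hopf algebra of distributions supported at the identity. This is the enveloping algebra of the complexified Lie algebra of $G_\varphi$, generated by $\alpha=-i\partial_ae_\xi|_{\xi=0}$ and $\beta_j=-i\partial_{b_j}e_\xi|_{\xi=0}$. For every $\varphi$ the sets $\{a=0\}$ and $\{b=0\}$ are additive subgroups, and $(a,0)(0,b)(-a,0)=(0,e^{-a}b)$. Differentiating these relations shows that $\alpha$ and $\beta_j$ are self-adjoint and satisfy \eqref{mink}.
\end{proof}

\begin{remark}
Verifying identities on group-like elements is the usual method for compactly supported distributions, see \cite{BP}. The integration by parts in Proposition~\ref{push} refines that of \cite{DS}, where the $s$-integral is split at a fixed radius rather than at $\la\alpha\ra$.

Push-forwards raise $N_r$ by a constant only. Hence for each $\delta\in[0,1)$ the functions admitting exponents $N_r=N_0+\delta r$ form a Hopf star subalgebra. For $\delta=0$ and compact $\alpha$-support this is $\CC$, which is thus a Hopf star algebra for all $d$ and $\varphi$.
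\end{remark}

\subsection{Maximality}

To show that $\CH$ cannot be enlarged we need a notion of realization that does not depend on how the product is regularized. We therefore ask for stability under the Hopf operations only when these have an unambiguous meaning for distributions.

A distribution $U$ on a vector space is \emph{bounded} if its convolution with every test function is bounded. It is \emph{rapidly decreasing} if $QU$ is bounded for every polynomial $Q$, see \cite{Sch}. The Fourier transform of a polynomially bounded function is bounded, and that of a function in $\CO_M$ is rapidly decreasing. By the uniform boundedness principle, the translates of a bounded distribution are equicontinuous on the test functions supported in a fixed cube. Apply this to $\la z\ra^{2L'}U$ with $L'$ large and sum over a lattice partition of unity. It follows that, for rapidly decreasing $U$ and every $L$, there are $\sigma\in\mathbb N_0$ and $C$ with
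\begin{equation}\label{rapid}
|\la U,\phi\ra|\leq C\max_{|\omega|\leq\sigma}\,\sup_z\,\la z\ra^{-L}|\partial^\omega\phi(z)|\,,\qquad\phi\in C_c^\infty\,.
\end{equation}

\begin{definition}
A map $G^k\to G^l$ is \emph{elementary} if it permutes the factors, duplicates one factor, inverts one factor or multiplies two adjacent factors. A \emph{Hopf system} is a sequence of linear spaces $\CA_k\subseteq\CD'(G^k)$, $k\geq1$, such that
\begin{itemize}
\item[i)] $\CA_k\ts\CA_l\subseteq\CA_{k+l}$;
\item[ii)] $\Phi_*u\in\CA_l$ whenever $u\in\CA_k$ and $\Phi:G^k\to G^l$ is elementary and proper on $\supp u$.
\end{itemize}
We regard $\CD'(V^k)$ as a subspace of $\CD'(G^k)$ by restricting test functions. The system is \emph{tame} if, for all $k$, the elements of $\CA_k\cap\CD'(V^k)$ are bounded distributions on $V^k$.
\end{definition}

Tameness concerns only functions of the commuting space coordinates. It holds whenever these are polynomially bounded.

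\begin{theorem}\label{max}
The Fourier transforms $\widehat\CH_k$ form a tame Hopf system. Let $(\CA_k)$ be any tame Hopf system such that
\begin{equation}\label{three}
\hat\alpha,\ \delta_{(1,0)},\ \delta_{(0,v)}\in\CA_1\qquad\text{for some }v\neq0\,.
\end{equation}
Then $\CA_k\subseteq\widehat\CH_k$ for all $k$.
\end{theorem}

The idea is to embed $G^k$ in a power of $V$ by group words and to read off \eqref{newbound} from the resulting commutative functions. We need two lemmas.

\begin{lemma}\label{decay}
If $(\CA_k)$ is a tame Hopf system and $\hat\alpha\in\CA_1$, then every $U\in\CA_l\cap\CD'(V^l)$ is rapidly decreasing.
\end{lemma}

\begin{proof}
Duplicate the $j$-th factor and move the copy to the last place. In this last factor take the convolution commutator with $\hat\alpha$. All these operations are allowed by i) and ii), since $\hat\alpha$ is supported at a point. As $(-a,0)(0,b)(a,0)=(0,e^ab)$, a multiple of the result is the element $U'\in\CA_{l+1}\cap\CD'(V^{l+1})$ given by
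$$
\la U',\phi\ra=\frac d{da}\Big|_{a=0}\la U,\phi(z,e^az_j)\ra\,,\qquad z=(z_1,\dots,z_l)\in V^l\,.
$$
Choose $\phi(z,z')=\phi_0(z)\zeta(z'-z_j)$, where $\zeta\in C_c^\infty(V)$ equals the $i$-th coordinate function near $0$. For any polynomial $Q(z)$ we get
$$
\la QU',\phi\ra=\la z_{j,i}\,QU,\phi_0\ra\,.
$$
Translating $\phi_0$ by $y$ translates $\phi$ by $(y,y_j)$. Hence $z_{j,i}QU$ is bounded if $QU'$ is. The lemma follows by induction on the degree of the polynomial, simultaneously for all $l$ and $U$.
\end{proof}

For $b\in\R^q$ write $\bb=(1,b)\in\R^{q+1}$. For integers $J\geq1$ define
$$
Z_J(a,b)=\big(e^{j\cdot a}\,\bb\big)_{j\in\Z^p,\ |j|_\infty\leq J}\,.
$$
This map is proper, since $b$ and $e^{\pm a_i}$ are among its components.

\begin{lemma}\label{inverse}
Let $u\in\CD'(\R^p\times\R^q)$. If $(Z_J)_*u$ is rapidly decreasing for every $J\geq1$, then $u=\hat f$ with $f\in\CH(p,q)$.
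\end{lemma}

\begin{proof}
Let $\nu$ run over $\Z^p$ and $\lambda$ over $1,2,4,\dots$, and put $w=e^{|\nu_1|+\dots+|\nu_p|}$. Choose $\chi\in C_c^\infty(\R^p)$ and $\psi\in C_c^\infty(\R^{q+1}\setminus0)$ with $\sum_\nu\chi(a-\nu)=1$, and $\sum_\lambda\psi(y/\lambda)=1$ for $|y|\geq1$. Define the entire functions
$$
f_{\nu\lambda}(\alpha,\beta)=\big\la u,\ \chi(a-\nu)\,\psi(\bb/\lambda)\,e^{i(a\cdot\alpha+b\cdot\beta)}\big\ra\,.
$$

\emph{Step 1.} We claim that for all $J,L\in\mathbb N_0$ there is $\sigma(J,L)\in\mathbb N_0$ such that, for all $r,R$, $|\mu|\leq r$ and $|\gamma|\leq R$,
\begin{equation}\label{local}
|\partial_\beta^\mu f_{\nu\lambda}(\alpha+i\gamma,\beta)|\leq C_{J,L,r,R}\;w^{R-L}\lambda^{r-L}\Big(1+\frac{|\beta|+|\alpha|/\lambda}{w^J}\Big)^{\sigma(J,L)}.
\end{equation}
Take $j_i=(J+1)\sgn\nu_i$, so that $e^{j\cdot\nu}=w^{J+1}$. Among the components of $z=Z_{J+2}(a,b)$ are $z_0=e^{j\cdot a}\bb$ and $z_i=e^{a_i}z_0$, $1\leq i\leq p$. On the target space introduce the rescaled coordinates
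$$
y_0=\frac{z_0}{\lambda w^{J+1}}\,,\qquad y_i=\frac{z_i}{\lambda w^{J+1}e^{\nu_i}}\,.
$$
Every denominator is at least $\lambda w^J$. For $y\in(\R^{q+1}\setminus0)^{p+1}$ set
$$
\rho_i(y)=\log\frac{|y_i|}{|y_0|}\,,\qquad\eta(y)=e^{-j\cdot\rho(y)}y_0\,.
$$
At $z=Z_{J+2}(a,b)$ these equal $a_i-\nu_i$ and $\bb/\lambda$. The function $\chi(\rho)\psi(\eta)$ is smooth with compact support in $(\R^{q+1}\setminus0)^{p+1}$. As a function of $y$ it depends on $\nu,\lambda$ only through $j$, which takes $3^p$ values. Let $\eta'$ consist of the last $q$ components of $\eta$, and put
$$
\phi(z)=\chi(\rho)\,\psi(\eta)\,(i\lambda\eta')^\mu\exp\big(i(\nu+\rho)\cdot(\alpha+i\gamma)+i\lambda\,\eta'\cdot\beta\big)\,.
$$
Then $\partial_\beta^\mu f_{\nu\lambda}(\alpha+i\gamma,\beta)=\la u,\phi\circ Z_{J+2}\ra$. A $y$-derivative of $\phi$ of order $s$ is bounded by $Cw^R\lambda^r(1+|\alpha|+\lambda|\beta|)^s$. Passing to $z$-derivatives gains the factor $(\lambda w^J)^{-s}$, so
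$$
|\partial_z^\omega\phi|\leq Cw^R\lambda^r\Big(1+\frac{|\beta|+|\alpha|/\lambda}{w^J}\Big)^{|\omega|}.
$$
On $\supp\phi$ we have $|z|\geq|z_0|\geq c\,\lambda w$. To make the support compact in the other components of $z$, multiply $\phi$ by $\zeta(z/T)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$. For large $T$ this does not change $\phi\circ Z_{J+2}$, and the bounds hold uniformly in $T\geq1$. Now \eqref{rapid}, applied to $(Z_{J+2})_*u$, gives \eqref{local}.

\emph{Step 2.} Fix $r,R$ and a point $(\alpha,\beta)$, and put $X=\la\alpha\ra\la\beta\ra$. We sum \eqref{local} over $\nu$ and $\lambda$, noting that $\sum_\nu w^{-1}<\infty$.

If $w^{R+1}\geq X$, take $J=R+1$ and $L=R+r+1$. The bracket in \eqref{local} is then at most $3$. These terms are $O(w^{-1}\lambda^{-1})$, and their sum is bounded.

If $w^{R+1}<X$, take $J=0$ and write $\sigma_L=\sigma(0,L)$. Since $w^R\leq X/w$, for every $L$ the term is at most
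$$
C\,Xw^{-1}\la\beta\ra^{\sigma_L}\,\lambda^{r-L}\big(1+\la\alpha\ra/\lambda\big)^{\sigma_L}\,.
$$
For $\lambda>\la\alpha\ra$ we take $L=r+1$, and the sum of these terms is $O(X\la\beta\ra^{\sigma_{r+1}})$. There are at most $\la\alpha\ra$ values $\lambda\leq\la\alpha\ra$. For each of them and any $L$,
$$
\lambda^{r-L}\big(1+\la\alpha\ra/\lambda\big)^{\sigma_L}\leq2^{\sigma_L}\la\alpha\ra^{\max(r-L,\,\sigma_L)}\,.
$$
Choosing the best $L$ we obtain
$$
\sum_{\nu,\lambda}|\partial_\beta^\mu f_{\nu\lambda}(\alpha+i\gamma,\beta)|\leq C_{r,R}\la\alpha\ra^{N_r}\la\beta\ra^{M_r}\,,\qquad
N_r=2+\min_L\,\max(r-L,\sigma_L)\,,
$$
with $M_r$ independent of $R$. We may take $M$ nondecreasing. The sequence $N$ is nondecreasing, and $r-N_r\geq L-2$ as soon as $r\geq L+\sigma_L$. Thus $\tau=(N,M)$ is a type. By Lemma~\ref{approx}\,a) the series $\sum f_{\nu\lambda}$ converges to some $f\in\CH^\tau$, and $\hat f=u$.
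\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
The first assertion follows from Proposition~\ref{push}. For the second, let $u\in\CA_k$ and $J\geq1$. Put $h=(1,0)$ and $g_i=(a_i,b_i)$. By \eqref{group},
$$
g_i\,h\,g_i^{-1}h^{-1}=\big(0,(1-e^{-1})b_i\big)\,,\qquad g_i\,(0,b)\,g_i^{-1}=(0,e^{-a_i}b)\,.
$$
Conjugate $(0,v)$ and these $k$ commutators by the words $g_1^{-j_1}\cdots g_k^{-j_k}$ with $|j|_\infty\leq J$. This gives a map $Y:G^k\to V^l\subset G^l$,
$$
Y(g_1,\dots,g_k)=\Big(e^{j\cdot a}\big(v,\,(1-e^{-1})b_1,\dots,(1-e^{-1})b_k\big)\Big)_{|j|_\infty\leq J}\,.
$$
It equals $\Lambda\circ Z_J$ with $\Lambda$ linear and injective. In particular, $Y$ is proper.

The components of $Y$ are words in $g_1,\dots,g_k$, $h$ and $(0,v)$. So $Y$ is the composition of $g\mapsto(g,h,(0,v))$ with a sequence of elementary maps. Every initial segment of this composition is proper, because $Y$ is. Hence each elementary map is proper on the closed image of the preceding segment, which contains the support of the distribution to which it is applied. Starting from $u\ts\delta_h\ts\delta_{(0,v)}\in\CA_{k+2}$ we conclude that $Y_*u\in\CA_l\cap\CD'(V^l)$.

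By Lemma~\ref{decay}, $Y_*u$ is rapidly decreasing. In suitable linear coordinates it equals $(Z_J)_*u\ts\delta_0$, so $(Z_J)_*u$ is rapidly decreasing as well. Lemma~\ref{inverse} completes the proof.
\end{proof}

\begin{remark}
Hypotheses of this kind are needed. All distributions form a Hopf system, which is not tame. The finite measures form a tame system without $\hat\alpha$. The distributions on the powers of the subgroup $\{b=0\}$ form a tame system without $\delta_{(0,v)}$. None of these is contained in $(\widehat\CH_k)$.
\end{remark}

By a \emph{function realization} for $\varphi$ we mean a sequence of spaces $\CF_k$ of polynomially bounded continuous functions on $\R^{dk}$, with $\alpha,e^{i\alpha},e^{i\beta_1}\in\CF_1$, whose Fourier transforms form a Hopf system on $G_\varphi$.

\begin{corollary}\label{functions}
\begin{itemize}
\item[a)] For regular $\varphi$, $(\CH_k)$ is the largest function realization.
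\item[b)] For every smooth positive $\varphi$, $(\CH_k^c)$ is the largest function realization with compact $\alpha$-supports.
\item[c)] If $(\CH_k)$ is a function realization for $\varphi$, then $\varphi$ is regular.
\end{itemize}
\end{corollary}

\begin{proof}
The sequences in a) and b) are function realizations by Proposition~\ref{push}. Let $(\CF_k)$ be any function realization. Since $\Theta_\varphi$ is linear on $V$, it transports $(\widehat\CF_k)$ to a tame Hopf system on $G$ satisfying \eqref{three}. By Theorem~\ref{max},
\begin{equation}\label{transport}
(\Theta_\varphi^{\times k})_*\widehat\CF_k\subseteq\widehat\CH_k\,.
\end{equation}
Applying Proposition~\ref{push} to the inverse of $\Theta_\varphi^{\times k}$ proves a) and b).

For c), let $h\in\CH$ depend on $\alpha$ only. The map $\Theta_\varphi$ pushes $\hat h\ts\hat\beta_1$ forward to $(\varphi\hat h)\ts\hat\beta_1$, so $\varphi\hat h$ is tempered by \eqref{transport}. In $G_\varphi$ we have $(0,b)(a,0)=(a,\varphi(0)b/\varphi(a))$. Hence $\beta_1*_\varphi h$ has Fourier transform $\varphi(0)(\hat h/\varphi)\ts\hat\beta_1$, and $\hat h/\varphi$ is tempered too.

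Suppose that $\psi\in\{\varphi,1/\varphi\}$ is not moderate. Then there are $r$ and points $a_j$ with $|a_{j+1}|\geq|a_j|+1$ and $|\psi^{(r)}(a_j)|\geq e^{2j|a_j|}$. The function $h=\alpha^r\sum_je^{-j|a_j|}e^{ia_j\alpha}$ belongs to $\CH$. Test $\psi\hat h$ on the translate by $a_j$ of a fixed function supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. The result has modulus at least $e^{j|a_j|}$, which is impossible for a tempered distribution.
\end{proof}

\subsection{The antipode and the multiplier algebra}

From now on $\varphi=1$. For compact $\alpha$-support, condition \eqref{gap} is already forced by one of the expressions in the antipode axiom.

\begin{prop}\label{antipode}
Let $f$ be a tempered distribution on $\R^d$ with compact $\alpha$-support. Define $(1\ts S)\cop f$ by pushing $\hat f$ forward along $g\mapsto(g,g^{-1})$. Then
$$
f\in\CH^c\quad\Longleftrightarrow\quad(1\ts S)\cop f\in\CO_M(\R^{2d})\,.
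$$
\end{prop}

\begin{proof}
One direction follows from Proposition~\ref{push}. Conversely, suppose that the push-forward of $\hat f$ by $(a,b)\mapsto(a,b,-a,-e^ab)$ is rapidly decreasing. Define $f_{\nu\lambda}$ as in Lemma~\ref{inverse}, with $b$ in place of $\bb$ and $\psi\in C_c^\infty(\R^n\setminus0)$. Only finitely many $\nu$ contribute, so powers of $w$ can be absorbed in the constants. Step~1 applies to the components $z_0=b$ and $z_1=e^ab$, with $j=0$, $y_0=z_0/\lambda$ and $y_1=e^{-\nu}z_1/\lambda$, and gives \eqref{local}. By Step~2, $\sum f_{\nu\lambda}\in\CH$. The remainder $f-\sum f_{\nu\lambda}$ has compactly supported Fourier transform, so it lies in $\CC$.
\end{proof}

Let $\CB_k$ be the space of Schwartz functions on $\R^{dk}$ with compact $\alpha$-support. We give it the inductive limit topology of the Fr\'echet spaces $\CB_{k,r}=\{g\in\CB_k: K_g\subseteq[-r,r]^k\}$. A distribution on $G^k$ is a \emph{multiplier} if left and right convolution by it extend from $C_c^\infty$ to continuous operators on $\widehat\CB_k$. We write $M(\CB_k)$ for the space of multipliers, and say that $f\in M(\CB_k)$ when $\hat f$ is one.

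\begin{theorem}\label{mult}
We have $\CH_k\cap M(\CB_k)=\CH_k^c$. Every Hopf system of multipliers satisfying \eqref{three} is contained in $(\widehat{\CH^c_k})$. Moreover,
$$
\CC\subsetneq\CH^c\subsetneq M(\CB)\,.
$$
In particular, the multiplier algebras do not form a Hopf system.
\end{theorem}

\begin{proof}
Let $f\in\CH^c$ and $g\in\CB$. By \eqref{prod},
$$
f*g(\alpha,\beta)=\frac1{2\pi}\int ds\,f(\alpha+s,\beta)\int da\,\chi(a)\,e^{-ias}g(\alpha,e^{-a}\beta)\,.
$$
The inner integral is a Schwartz function of $(s,\alpha,\beta)$ depending continuously on $g$. Since $f\in\CO_M$ and $K_{f*g}\subseteq K_f+K_g$, the map $g\mapsto f*g$ is continuous on $\CB$. So is $g\mapsto g*f=(f^**g^*)^*$, because by \eqref{group} inversion acts continuously on $\widehat\CB$. The same argument applies to $\CH_k^c$.

Conversely, let $f\in\CH_k$ be a multiplier. By Baire's theorem $f*\CB_{k,1}\subseteq\CB_{k,r}$ for some $r$. Take $\theta$ with $\theta(0)=1$ and $\hat\theta$ smooth and supported in the unit ball. Then $\theta(\cdot/j)\to1$ in $\CH_k$ by Lemma~\ref{approx}\,a). Hence $f*\theta(\cdot/j)\to f$, and $K_f\subseteq[-r,r]^k$.

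If $U\in\CD'(V^k)$, its left convolution on $G^k$ with $\phi_1(a)\phi_2(b)$ is $\phi_1(a)$ times the ordinary convolution of $U$ and $\phi_2$. So $U$ is bounded if it is a multiplier. A Hopf system of multipliers is therefore tame, and the second assertion follows from Theorem~\ref{max}.

In view of Example~\ref{ex}, it remains to find a multiplier outside $\CH$. Let $h\in C_c^\infty(\R^n)$ be real and nonzero with $|\beta\cdot\nabla h|\leq\frac12$, and put
$$
f(\alpha,\beta)=e^{i\alpha h(\beta)}\,.
$$
Then $\partial_{\beta_1}^rf/f$ is a polynomial in $\alpha$ with leading term $(i\alpha\,\partial_1h)^r$. This forces $N_r\geq r$, so $f\notin\CH$.

Write $g(\alpha,\beta)=\int da\,\tilde g(a,\beta)e^{ia\alpha}$. By \eqref{group}, convolution on $G$ takes the form
$$
\la\widetilde{g_1*g_2},\phi\ra=\int da\,da'\,d\beta\;\tilde g_1(a,\beta)\,\tilde g_2(a',e^{-a}\beta)\,\phi(a+a',\beta)\,.
$$
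We have $\tilde f=\delta(a-h(\beta))$. So for $\hat g\in C_c^\infty$,
$$
\widetilde{f*g}(a,\beta)=\tilde g\big(a-h(\beta),e^{-h(\beta)}\beta\big)\,,
$$
while $\widetilde{g*f}$ is the push-forward of $\tilde g$ by $(a,\beta)\mapsto(a+h(e^{-a}\beta),\beta)$. The latter map is a diffeomorphism, since $\partial_a(a+h(e^{-a}\beta))\geq\frac12$. Both changes of variables are smooth, move $a$ by a bounded amount, and are the identity for large $\beta$ when $a$ stays bounded. They therefore act continuously on $\CB$, and $f$ is a multiplier.
\end{proof}

\begin{remark}
The last example comes from a bisection of the transformation groupoid of dilations of $\R^n$. Convolution of such distributions on Lie groupoids is studied in \cite{LMV}. There, estimates corresponding to $N_r=N_0+\delta r$ with $\delta<1$ appear as a sufficient condition for a wave front set property. Theorem~\ref{max} and Proposition~\ref{antipode} are also analogous to Bourdaud's maximal self-adjoint algebra of pseudo-differential operators of type $1,1$ and its description by H\"ormander \cite{Bou,Hor}.
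\end{remark}

\section{Lorentz covariance}\label{sec:4}

We use the $\kappa$-Poincar\'e algebra $\CP_\kappa$ of \cite{LR,MR} in the bicrossproduct basis, with conventions that reduce to those of \cite{DS} for $d=2$. It is generated by commuting self-adjoint elements $E,P_i,\CE^{\pm1}$ and by skew-adjoint elements $\CN_i$ and $\CM_{ij}=-\CM_{ji}$. The $\CM_{ij}$ commute with $E$ and $\CE$, and satisfy $[\CM_{ij},P_k]=\delta_{jk}P_i-\delta_{ik}P_j$. They act by the same rule on $\CN_k$ and on each index of $\CM_{kl}$. With $P^2=\sum_jP_j^2$, the remaining relations are
\begin{gather*}
[\CN_i,E]=P_i\,,\qquad[\CN_i,\CE]=-\CE P_i\,,\qquad[\CN_i,\CN_j]=\CM_{ij}\,,\\
[\CN_i,P_j]=\tfrac12\delta_{ij}(1-\CE^2+P^2)-P_iP_j\,.
\end{gather*}
The elements $E$ and $\CM_{ij}$ are primitive, $\CE$ is group-like, the counit annihilates $P_i$ and $\CN_i$, and
\begin{align*}
\cop P_i&=P_i\ts1+\CE\ts P_i\,,&SP_i&=-\CE^{-1}P_i\,,\\
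\cop\CN_i&=\CN_i\ts1+\CE\ts\CN_i-\sum_jP_j\ts\CM_{ij}\,,&S\CN_i&=-\CE^{-1}\Big(\CN_i+\sum_jP_j\CM_{ij}\Big)\,.
\end{align*}

\begin{theorem}\label{module}
The continuous operators
\begin{gather*}
E=-i\partial_\alpha\,,\qquad P_j=-i\partial_{\beta_j}\,,\qquad(\CE f)(\alpha,\beta)=f(\alpha+i,\beta)\,,\\
\CM_{jk}=-i(\beta_kP_j-\beta_jP_k)\,,\qquad
\CN_j=-i\Big(\alpha P_j+\tfrac12\beta_j(1-\CE^2+P^2)-\sum_k\beta_kP_kP_j\Big)
\end{gather*}
make $\CH$ an involutive $\CP_\kappa$-module algebra. That is, for $h\in\CP_\kappa$, $F\in\CH_2$ and $f\in\CH$,
$$
h\acts m_*F=m_*(\cop h\acts F)\,,\qquad h\acts1=\varepsilon(h)1\,,\qquad(h\acts f)^*=(Sh)^*\acts f^*\,.
$$
The subalgebra $\CH^c$ is invariant.
\end{theorem}

\begin{proof}
The operators are continuous, also when they act on one factor of $\CH_2$, and they do not enlarge $\alpha$-supports. It is therefore enough to check the identities for generators and plane waves. On $e_g$, $g=(a,b)$, the operators $E,P_i,\CE$ act by the scalars $a,b_i,e^{-a}$. For them the three identities are restatements of \eqref{group}. Furthermore $\CM_{ij}e_g=-Y_{ij}e_g$ and $\CN_ie_g=-X_ie_g$, where
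$$
Y_{ij}=b_i\partial_{b_j}-b_j\partial_{b_i}\,,\qquad
X_i=b_i\partial_a+\tfrac12(1-e^{-2a}+|b|^2)\partial_{b_i}-b_i\sum_jb_j\partial_{b_j}
$$
are real vector fields acting on $g$. They vanish at the identity, which gives the action on $1$.

If $D_Xe_g=-Xe_g$, then $[D_X,D_Y]e_g=-[X,Y]e_g$. The commutator of $D_X$ with an operator $e_g\mapsto c(g)e_g$ is $e_g\mapsto(Xc)(g)e_g$. This gives the relations involving $E,P_i,\CE$. For the Lorentz relations we use the de Sitter coordinates, see \cite{KG},
$$
\pi_0=\sinh a+\tfrac12e^a|b|^2\,,\qquad\pi_j=e^ab_j\,.
$$
One finds $X_i\pi_0=\pi_i$, $X_i\pi_j=\delta_{ij}\pi_0$ and $X_i(e^a-\pi_0)=0$, while $Y_{ij}$ rotates $(\pi_1,\dots,\pi_n)$ and annihilates $\pi_0$ and $e^a$. The coordinates $a,b$ are smooth functions of these quantities. So $X_i,Y_{ij}$ have the commutators of the linear Lorentz generators, in particular $[X_i,X_j]=Y_{ij}$.

Rotations are automorphisms of $G$, which settles the product and involution identities for $\CM_{ij}$. For $\CN_i$, the product identity says that multiplication maps the vector field
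$$
\tilde X_i=X_i+e^{-a}X_i'-\sum_jb_jY'_{ij}
$$
on $G\times G$ to $X_i$, where primes refer to the second factor. Put $a''=a+a'$ and $b''=b+e^{-a}b'$. Then $\tilde X_ia''=b_i''$, and
\begin{align*}
\tilde X_ib_k''&=\tfrac12\delta_{ik}(1-e^{-2a}+|b|^2)-b_ib_k-e^{-a}b_ib'_k\\
&\quad+e^{-2a}\big(\tfrac12\delta_{ik}(1-e^{-2a'}+|b'|^2)-b_i'b_k'\big)-e^{-a}(b'_ib_k-\delta_{ik}\,b\cdot b')\\
&=\tfrac12\delta_{ik}(1-e^{-2a''}+|b''|^2)-b_i''b_k''\,,
\end{align*}
as required.

Finally, $(S\CN_i)^*=(\CN_i+\sum_j\CM_{ij}P_j)\CE^{-1}$. The involution identity thus says that inversion maps $X_i$ to
$$
e^a\Big(X_i+\sum_jb_jY_{ij}\Big)=e^ab_i\,\partial_a+\big(\sinh a-\tfrac12e^a|b|^2\big)\partial_{b_i}\,.
$$
At the point $g^{-1}$ the two coefficients equal $-b_i$ and $-\pi_0$, evaluated at $g$. This agrees with $X_i(-a)=-b_i$ and $X_i(-e^ab_k)=-\delta_{ik}\pi_0$.
\end{proof}

Conjugation by $(\Theta_\varphi)_*$ transfers the action to the other products, on $\CH$ for regular $\varphi$ and on $\CH^c$ for all $\varphi$. The parameter $\kappa$ is restored by rescaling $\alpha$ and $\beta$.

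\section{Conclusions}\label{sec:5}

The two restrictions in the definition of $\CC$ can both be relaxed, and Theorem~\ref{max} says exactly how far. Compact $\alpha$-support is replaced by analyticity in time, with orders of growth independent of the strip. Boundedness of the exponents $N_r$ is replaced by $r-N_r\to\infty$. The resulting space does not depend on the regular ordering. In contrast with the commutative case, the Hopf structure requires more regularity than the multiplier property.

As in \cite{DS}, the coproduct takes values in a function space $\CH_2$. By Lemma~\ref{approx} the algebraic tensor square is sequentially dense in it, but we do not identify $\CH_2$ with one of the standard completed tensor products. Maximality is proved among tame systems, so it says nothing about algebras of rapidly growing entire functions. The proof of the Hopf algebra identities applies to every semidirect product $\R^p\ltimes\R^q$, since its group operations are admissible. The proof of maximality uses the particular form of \eqref{group}, and we leave open its analogue for other groups.

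\section{Appendix}

We prove Lemma~\ref{approx}.

\medskip\noindent{\sl Bounded sequences.}
By Cauchy's estimates, all derivatives of a bounded sequence in $\CH^\tau$ are locally uniformly bounded. By the Arzel\`a--Ascoli theorem, pointwise convergence then implies locally uniform convergence of all derivatives. So the limit lies in $\CH^\tau$. The additional factor $\la\alpha\ra^{-1}\la\beta\ra^{-1}$ in the norms of $\CH^{\tau+1}$ makes the contribution from outside a large compact set uniformly small. This proves a).

\medskip\noindent{\sl Trigonometric polynomials.}
Choose $\theta$ with $\theta(0)=1$ and $\hat\theta$ smooth and supported in the unit ball. The derivatives of $\theta(\cdot/j)$ are bounded on each strip, uniformly in $j$. Hence $f_j=\theta(\cdot/j)f$ is bounded in $\CH^\tau$, and $f_j\to f$ in $\CH^{\tau+1}$ by a). The support of $\hat f_j$ lies within distance $1/j$ of that of $\hat f$.

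It remains to approximate a fixed $f_j$. It is a Schwartz function on each plane $\mathrm{Im}\,\alpha=\gamma$, locally uniformly in $\gamma$. Shifting the contour shows that $e^{-\gamma\cdot a}\hat f_j$ is a Schwartz function for every $\gamma$. Consequently
$$
\int da\,db\,|\hat f_j(a,b)|\,e^{R|a|}\la b\ra^r<\infty\qquad\text{for all }r,R\,.
$$
Divide a large cube into small cubes $Q$. Pick $\xi_Q\in Q\cap\supp\hat f_j$ whenever this set is nonempty, and form $\sum_Q\big(\int_Q\hat f_j\big)e_{\xi_Q}$. By the last estimate these sums are bounded in the space of type $N=M=0$. They converge pointwise to $f_j$ as the large cube grows and the mesh tends to $0$. Another application of a) proves b).

\medskip\noindent{\sl Frequency cut-offs.}
The functions in c) have the form $\int dy\,\varrho(y)f(x-y/j)$, with a Schwartz function $\varrho$ of integral $1$. The inequality $\la x-y\ra\leq\sqrt2\la x\ra\la y\ra$ shows that they are bounded in $\CH^\tau$. They converge pointwise to $f$ by dominated convergence, and a) applies.\hfill$\square$

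\begin{thebibliography}{99}

\bibitem{BP} F.~Bidegain and G.~Pinczon, \emph{A star-product approach to noncompact quantum groups}, arXiv:hep-th/9409054.

\bibitem{Bou} G.~Bourdaud, \emph{Une alg\`ebre maximale d'op\'erateurs pseudo-diff\'erentiels}, Comm. Partial Differential Equations \textbf{13} (1988), 1059--1083.

\bibitem{DP} L.~D\k{a}browski and G.~Piacitelli, \emph{Canonical $\kappa$-Minkowski spacetime}, arXiv:1004.5091.

\bibitem{DS} B.~Durhuus and A.~Sitarz, \emph{Star product realizations of $\kappa$-Minkowski space}, J. Noncommut. Geom. \textbf{7} (2013), 605--645, arXiv:1104.0206.

\bibitem{ESW} C.~Esposito, P.~Stapor and S.~Waldmann, \emph{Convergence of the Gutt star product}, arXiv:1509.09160.

\bibitem{GV} J.~M.~Gracia-Bond\'{\i}a and J.~C.~V\'arilly, \emph{Algebras of distributions suitable for phase-space quantum mechanics. I}, J. Math. Phys. \textbf{29} (1988), 869--879.

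\bibitem{HMW} K.~Hersent, P.~Mathieu and J.-C.~Wallet, \emph{Gauge theories on quantum spaces}, arXiv:2210.11890.

\bibitem{Hor} L.~H\"ormander, \emph{Pseudo-differential operators of type $1,1$}, Comm. Partial Differential Equations \textbf{13} (1988), 1085--1111.

\bibitem{KG} J.~Kowalski-Glikman, \emph{De Sitter space as an arena for doubly special relativity}, Phys. Lett. B \textbf{547} (2002), 291--296.

\bibitem{LMV} J.-M.~Lescure, D.~Manchon and S.~Vassout, \emph{About the convolution of distributions on groupoids}, arXiv:1502.02002.

\bibitem{LR} J.~Lukierski and H.~Ruegg, \emph{Quantum $\kappa$-Poincar\'e in any dimension}, Phys. Lett. B \textbf{329} (1994), 189--194.

\bibitem{MR} S.~Majid and H.~Ruegg, \emph{Bicrossproduct structure of $\kappa$-Poincar\'e group and non-commutative geometry}, Phys. Lett. B \textbf{334} (1994), 348--354.

\bibitem{Mat} M.~Matassa, \emph{On the spectral and homological dimension of $\kappa$-Minkowski space}, arXiv:1309.1054.

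\bibitem{PV} A.~Pacho{\l} and P.~Vitale, \emph{$\kappa$-Minkowski star product in any dimension from symplectic realization}, arXiv:1507.03523.

\bibitem{PW} T.~Poulain and J.-C.~Wallet, \emph{$\kappa$-Poincar\'e invariant quantum field theories with KMS weight}, arXiv:1801.02715.

\bibitem{Sch} L.~Schwartz, \emph{Th\'eorie des distributions}, Hermann, Paris, 1966.

\end{thebibliography}

\end{document}
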